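\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\dist}{\mathsf{d}}
\newcommand{\neb}{\mathcal N}
\newcommand{\eps}{\epsilon}
\newcommand{\tX}{\widetilde X}
\newcommand{\oX}{\overline X}
\newcommand{\oG}{\overline G}
\newcommand{\cF}{\mathcal F}
\newcommand{\nclose}[1]{\langle\!\langle#1\rangle\!\rangle}

\begin{document}

\title[Cubulating random quotients at density less than $1/6$]{Cubulating random quotients of hyperbolic \\ cubulated groups at density less than $1/6$}
\author{Claude}
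\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that random quotients of a cubulated hyperbolic group are hyperbolic and cubulated at every density below $\frac16$. The bound depends neither on the group nor on the growth of its hyperplanes. The main ingredient is a percolation argument that produces walls in the original group avoiding all long subwords of the relators.
\end{abstract}

\maketitle

\section{Introduction}

In Gromov's density model \cite{Gromov}, a free group of rank $r\geq 2$ is divided by $(2r-1)^{d\ell}$ random cyclically reduced words of length $\ell$. One asks which properties hold \emph{with overwhelming probability}, that is, with probability tending to $1$ as $\ell\to\infty$. The quotient is infinite and hyperbolic for $d<\frac12$. Ollivier \cite{Ollivier} extended this theory to quotients of torsion-free hyperbolic groups.

Call a group \emph{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex. Ollivier and Wise \cite{OW} proved that random groups are cubulated for $d<\frac16$. Actions with unbounded orbits were constructed at higher densities by Mackay and Przytycki \cite{MP} and Montee \cite{Montee}, and for all $d<\frac14$ by Ashcroft \cite{Ashcroft}. Oppenheim \cite{Oppenheim} recently showed that property (T) holds for $d>\frac14$. The bound $\frac16$ has also been obtained in a model of random quotients of free products \cite{EKMNS}.

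Futer and Wise \cite{FW} replaced the free group by the fundamental group $G$ of a compact non-positively curved cube complex, assumed hyperbolic. If $G$ has growth exponent $b$ and $a$ is the largest growth exponent of an essential hyperplane, they proved that random quotients are cubulated at densities below
\begin{equation}\label{Eqn:FW}
\min\left\{\frac{b-a}{20\,b},\ \frac1{41}\right\}.
\end{equation}
This number tends to $0$ as $a/b\to1$. In this paper we replace it by $\frac16$, for every $G$.

\subsection{Main result}

\begin{thm}\label{Thm:main}
Let $X$ be a compact non-positively curved cube complex such that $G=\pi_1X$ is non-elementary hyperbolic, and let $b$ be the growth exponent of $G$ with respect to $\tX$. Let $k\leq e^{c\ell}$, where
\[ c<\frac b6 . \]
Choose $[g_1],\dots,[g_k]$ independently and uniformly among the conjugacy classes of translation length at most $\ell$. Then, with overwhelming probability, $G/\nclose{g_1,\dots,g_k}$ is hyperbolic and is the fundamental group of a compact non-positively curved cube complex.
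\end{thm}

Lengths are measured in the $1$--skeleton of the universal cover $\tX$, and the model is that of \cite[Thm 1.1]{FW}. By Agol's theorem \cite{Agol} these quotients are virtually special. Hence they are linear over $\mathbb Z$ and their quasiconvex subgroups are separable \cite{HW}.

\subsection{Density and optimality of constants}
The density in Theorem~\ref{Thm:main} is $c/b$. So the full range of the Ollivier--Wise theorem is available over every such $G$.

The proof in \cite{FW} extends the hyperplanes of $X$ to walls of the quotient. This needs the relators to have short overlaps with hyperplanes, which fails when $a/b$ is close to $1$. We first build new walls in $G$, depending on the relators, whose overlaps with them have length at most about $2d\ell$. Here $d$ is the density. A wall that enters a relator along such an overlap can leave it at distance $(\frac12-d)\ell$ from the overlap. Cancellation between relators costs a further $2d\ell$ per relator on average. So the extended walls make progress when $\frac12-3d>0$.

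We do not know whether $\frac16$ is optimal. Oppenheim's theorem for free groups rules out a uniform bound above $\frac14$, and we do not settle the range from $\frac16$ to $\frac14$. See Problem~\ref{Prob:Quarter}.

\subsection{Actions on other metric spaces}
Suppose that $G$ also acts properly and cocompactly on a geodesic space $\Upsilon$. Following \cite{FW}, an equivariant map $f\colon\tX\to\Upsilon$ is a \emph{$\lambda$--quasiisometry} if
\begin{equation}\label{Eqn:QI}
\lambda_1^{-1}\dist(x,y)-O(1)\leq \dist(fx,fy)\leq\lambda_2\,\dist(x,y)+O(1),\qquad \lambda_1\lambda_2=\lambda .
\end{equation}

\begin{thm}\label{Thm:Other}
Let $G$ and $X$ be as in Theorem~\ref{Thm:main}, and suppose there is a $\lambda$--quasiisometry $\tX\to\Upsilon$. Let $b_\Upsilon$ be the growth exponent of $G$ on $\Upsilon$, and let $c<(1-\frac56\lambda)\,b_\Upsilon$. Then the conclusion of Theorem~\ref{Thm:main} holds for $k\leq e^{c\ell}$ classes chosen uniformly among those of stable translation length at most $\ell$ in $\Upsilon$.
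\end{thm}

This improves on \cite[Thm 1.3]{FW} when $\lambda$ is close to $1$. Brody and Reyes \cite{BR} showed that $\lambda$ can be taken arbitrarily close to $1$ for the following manifolds.

\begin{cor}\label{Cor:Arithmetic}
Let $M$ be a closed arithmetic hyperbolic $n$--manifold of simplest type, and let $c<(n-1)/6$. With overwhelming probability, the quotient of $\pi_1M$ by $k\leq e^{c\ell}$ random closed geodesics of length at most $\ell$ is hyperbolic and cubulated.
\end{cor}

For $n\geq4$, the bound obtained in \cite{BR} is $c<\frac1{20}$.

\subsection{Overview}
Section~\ref{Sec:Background} collects background. Section~\ref{Sec:Sheets} proves Theorem~\ref{Thm:Sheets}, which provides many walls in $\tX$, called \emph{sheets}, that avoid a given sparse family of segments. This is the main new tool, and it does not involve random relators. We cut $\tX$ along a random periodic set of hyperplanes. The choices are correlated so that every given segment is cut with certainty, yet they are independent enough that the chosen hyperplanes do not percolate. The construction relies on Agol's theorem, and the estimate is a Peierls argument of the kind used in fractal percolation \cite{CCD}.

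Section~\ref{Sec:Overlaps} controls overlaps between relators and selects the segments to be avoided. The counting follows Ollivier \cite{Ollivier} and Odrzyg\'o\'zd\'z \cite{Odr}. The function $\phi$ used there is a predimension in the sense of Shelah--Spencer \cite{SS} and Hrushovski \cite{Hrushovski}. Section~\ref{Sec:Walls} joins sheets across the relators and proves Theorem~\ref{Thm:main}. Joining antipodal walls goes back to Wise \cite{Wise04,Wise21} and Ollivier--Wise \cite{OW}, and shifting the pairing to compensate for overlaps is an idea of Mackay and Przytycki \cite{MP}. Section~\ref{Sec:Other} treats other metric spaces, and Section~\ref{Sec:Problems} states two problems.

\section{Background}\label{Sec:Background}

\begin{conv}
Throughout, $G=\pi_1X$ is as in Theorem~\ref{Thm:main}; in particular it is torsion-free. Paths are edge paths, and the distance to a hyperplane means the distance to its carrier. We write $|g|$ for stable translation length. The other usual definitions differ from it by a bounded amount, which will not matter. We subdivide $X$ once, so that every $g\neq1$ translates along a geodesic \cite{Haglund}. This doubles lengths and halves $b$.

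Fix an integer $\kappa$ that is large compared with the hyperbolicity constant of $\tX$. Two segments of equal length are \emph{parallel} if, after possibly reversing one, corresponding vertices are at most $\kappa$ apart. The integer $\ell$ is always large, and $\nu=\lceil\sqrt\ell\,\rceil$.
\end{conv}

We use tree approximation and other standard facts about hyperbolic spaces freely \cite{BH,GH}. Two of them deserve mention. For $g\ne1$ we have, uniformly in $g$,
\begin{equation}\label{Eqn:Displacement}
\dist(x,gx)=|g|+2\,\dist(x,\operatorname{axis}g)+O(1).
\end{equation}
Also, there is $\alpha>0$ such that the Gromov products of any points $v_0,\dots,v_n$ satisfy the chain inequality that underlies visual metrics:
\begin{equation}\label{Eqn:Chain}
e^{-\alpha(v_0|v_n)_o}=O\Big(\sum_{i<n}e^{-\alpha(v_i|v_{i+1})_o}\Big).
\end{equation}

\begin{thm}[\cite{Coornaert,CK}]\label{Thm:Growth}
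For a proper cocompact action of $G$ on a geodesic space with growth exponent $b$, a ball of radius $n$ contains $O(e^{bn})$ points of an orbit. For large $n$, the number of conjugacy classes of translation length at most $n$ is at least a constant times $e^{bn}/n$.
\end{thm}

\begin{thm}[\cite{Sageev,HruskaWise}]\label{Thm:Sageev}
Let a hyperbolic group act properly and cocompactly on a connected graph. Consider an invariant family of bipartitions of the vertex set. Suppose that each edge is cut by finitely many of them, and that the set of edges cut by each one is quasiconvex. Then the group acts cocompactly on the dual CAT(0) cube complex. The action is proper if the number of bipartitions separating $x$ from $y$ tends to infinity with $\dist(x,y)$.
\end{thm}

The next lemma is a form of the effective separability studied in \cite{LMP,KV}.

\begin{lem}\label{Lem:Separable}
Let $H\leq G$ be quasiconvex and let $x_0\in\tX$. For every $\rho\geq1$ there is a normal subgroup $G'$ of index $e^{O(\rho)}$ such that every $g\in G'H$ with $\dist(x_0,gx_0)\leq\rho$ lies in $H$. The implied constant depends on $H$ and $x_0$.
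\end{lem}

\begin{proof}
By \cite{Agol,HW}, the group $G$ embeds in some $GL_n(\mathbb Z)$, and there is a retraction $\psi\colon G_0\to H_0$, where $G_0\leq G$ and $H_0\leq H$ have finite index. If $g\in G_0$ moves $x_0$ by at most $\rho+O(1)$, the entries of $g$ and $\psi(g)$ are at most $e^{O(\rho)}$. Choose a modulus $q=e^{O(\rho)}$ larger than twice this bound. Let $G'$ be the normal core in $G$ of the kernel of $g\mapsto(g,\psi(g))\bmod q$. Every $g\in G'H_0$ satisfies $g\equiv\psi(g)\bmod q$, so the short ones satisfy $g=\psi(g)\in H_0$. Finally, $H$ is a finite union of cosets of $H_0$.
\end{proof}

We also need a version of Ol'shanskii's lemma on polygons \cite{Olshanskii}.

\begin{lem}\label{Lem:Polygon}
Regard a closed path in $\tX$ with $n$ geodesic sides as the boundary of a disc. Then the disc contains $O(n)$ rectangles with disjoint interiors, each joining two parallel subsegments of sides, which together cover all but $O(n)$ edges of the path.
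\end{lem}

\begin{proof}
Let $o=v_0,v_1,\dots,v_n=o$ be the corners, and put $m_i=(v_i|v_{i+1})_o$. Define a height along the side $[v_i,v_{i+1}]$ that falls at unit speed from $\dist(o,v_i)$ to $m_i$ and then rises to $\dist(o,v_{i+1})$. A vertex of height $t$ on a monotone run with top $v_j$ is within $O(1)$ of the point at distance $t$ from $o$ on $[o,v_j]$.

Match each edge that rises to height $t$ with the next edge that falls from height $t$. This matching is non-crossing. There are at most $2n$ runs, so the matched pairs form $O(n)$ rectangles. Consider a pair at height $t$, on runs with tops $v_j$ and $v_{j'}$, and set $\Sigma=\sum_{j\leq i<j'}e^{-\alpha(m_i-t)}$. If $\Sigma\leq1$, then $(v_j|v_{j'})_o\geq t-O(1)$ by \eqref{Eqn:Chain}, so the two edges are within $\kappa$. An index $i$ contributes to at most one pair at each height $t\leq m_i$, and to no other pair. So the sum of $\Sigma$ over all pairs is $O(n)$, and only $O(n)$ pairs have $\Sigma>1$. These form the top ends of the rectangles, and we remove them.
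\end{proof}

\section{Sheets that avoid given segments}\label{Sec:Sheets}

This section constructs the walls of $\tX$ that will replace its hyperplanes.

\begin{defn}[Sheets]
A \emph{sheet} $S$ consists of a nonempty convex subcomplex $Z\subset\tX$, called its \emph{chamber}, and a component $A$ of the graph spanned by the vertices outside $Z$. The \emph{edges of $S$} are those joining $Z$ to $A$. They form the coboundary of $A$.

By convexity, a geodesic $P$ contains at most two edges of $S$. It \emph{crosses} $S$ if it contains exactly one, say $e$. The crossing is \emph{clean} if, in addition, every vertex of $P$ within $\nu$ of $Z$ is within $3\nu$ of $e$.
\end{defn}

\begin{defn}[Sparse families]
An \emph{$(\eps,B)$--sparse family} is a family $\cF$ of geodesic segments in $\tX$, indexed by a free $G$--set with finitely many orbits, with the following properties.
\begin{enumerate}[\:\:(1)]
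\item Each $\sigma\in\cF$ has length at most $\ell/2$ and is equivariantly decomposed as $u_1\tau_1u_2\tau_2u_3$, with every $|u_i|\geq\eps\ell/2$. We call $\tau_1,\tau_2$ its \emph{keys} and the midpoint of $u_2$ its \emph{center}.
\item For every geodesic $P$ of length at most $\ell/2$, at most $B$ members of $\cF$ have a key contained in the neighborhood $\neb_\nu(P)$.
\end{enumerate}
\end{defn}

A sparse family may have exponentially many members through each point.

\begin{thm}\label{Thm:Sheets}
Fix $\eps,B,\eta>0$, and let $\ell$ be large. For every $(\eps,B)$--sparse family $\cF$ there are a number $w>0$ and a family of sheets, indexed equivariantly by a $G$--set, such that:
\begin{enumerate}[\:\:$(1)$]
\item The set of edges of each sheet is quasiconvex.
\item No chamber comes within $\nu$ of both endpoints of a member of $\cF$.
\item Every edge belongs to between $(1-\eta)w$ and $(1+\eta)w$ sheets.
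\item Let $J$ be a segment of a geodesic $P$. There are at most $\eta w(|J|+\ell)$ pairs $(S,e)$ such that $e\subset J$ is an edge of $S$ and $P$ does not cross $S$ cleanly.
\end{enumerate}
\end{thm}

In the proof, $Q=2B+1$. We choose first a small rational $\theta>0$, then $m$ with $(1-\theta)^m\leq\theta$, then $\ell$, and last a large integer $h$. Unless we say otherwise, implied constants may depend on $m$, but not on $\ell$, $\cF$ or $h$.

\subsection{Variables and links}
Let $V$ bound the number of hyperplanes within $\kappa$ of a vertex. Since carriers are convex, we have the following.
\begin{itemize}
\item[$(*)$] If a hyperplane crosses a geodesic $P$ and is not within $\kappa$ of the vertex $z\in P$, then its nearest-point projection to $P$ lies on one side of $z$.
\end{itemize}
So for each $\sigma\in\cF$ we can equivariantly choose distinct hyperplanes crossing $\sigma$, called its \emph{marks}, as follows. The mark $T_0(\sigma)$ projects to within $m+2V$ of the midpoint of $u_1$. The marks $T_1(\sigma),\dots,T_m(\sigma)$ project to within $m+2V$ of the midpoint of $u_3$.

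Draw an arrow from the orbit of $\sigma$ to every other orbit that has a member with a key in $\neb_\nu(\sigma)$. Out-degrees are at most $B$. So we can give each orbit a \emph{type} in $\{1,\dots,Q\}$ in such a way that arrows join different types.

A \emph{variable on $T$} is a triple $(T,i,j)$, where $T$ is a hyperplane, $1\leq i\leq Q$ and $0\leq j\leq m$. For each $\sigma$ of type $i$ and each $1\leq j\leq m$, we put a \emph{link} between $(T_0(\sigma),i,j)$ and $(T_j(\sigma),i,0)$. The components of the resulting graph are called \emph{classes}.

\begin{lem}\label{Lem:Nielsen}
Suppose that two distinct links, coming from $\sigma$ and $\sigma'$, share a variable on $T$. Let $T$ cross these segments at $x,x'$, and let $c,c'$ be their centers. Then
\[ (c|c')_x\leq\min\{\dist(x,c),\dist(x',c')\}-\eps\ell/5 . \]
\end{lem}

\begin{proof}
The links of one segment are disjoint, so $\sigma\neq\sigma'$. By the choice of marks, $x$ and $x'$ are within $O(1)$ of the projections of $c$ and $c'$ to the carrier of $T$. If the inequality fails, then $(c|c')_x\geq\eps\ell/4$. This forces $\dist(x,x')=O(1)$. Moreover $[x,c]$ and $[x',c']$ fellow-travel past the key contained in the shorter one. As $\sigma$ and $\sigma'$ have the same type, it follows that $\sigma'=g\sigma$ with $g\neq1$.

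The shared variable determines whether $T$ crosses in $u_1$ or in $u_3$. Hence $\dist(gx,x')=O(1)$, and $g$ moves every point of a key $\tau$ of $\sigma$ by $O(1)$. Then $g^n\tau\subset\neb_\nu(\sigma)$ for $0\leq n\leq B$. The segments $g^n\sigma$ are distinct members of $\cF$, which contradicts sparseness.
\end{proof}

Given a vertex $o$, the \emph{gate} of a hyperplane is the vertex of its carrier nearest to $o$.

\begin{lem}\label{Lem:Classes}
The stabilizer of each class is quasiconvex, and acts cocompactly on the union of the carriers in that class. For each vertex $o$ there is a set of hyperplanes, called \emph{dependent}, such that:
\begin{enumerate}[\:\:$(1)$]
\item The variables on all other hyperplanes lie in pairwise distinct classes.
\item No dependent hyperplane is within $\eps\ell/20$ of $o$.
\item A ball of radius $\eps\ell/20$ contains the gates of at most $B(m+1)$ dependent hyperplanes.
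\end{enumerate}
\end{lem}

\begin{proof}
Let $c_1,c_2,\dots$ be the centers along a path of links without backtracking. By Lemma~\ref{Lem:Nielsen}, the geodesics from $c_i$ to $c_{i-1}$ and $c_{i+1}$ follow the $i$th segment in opposite directions, for at least $\eps\ell/5-O(1)$. So the $c_i$ lie uniformly close to one geodesic, in order. Each $[c_i,c_{i+1}]$ is within $\ell$ of a carrier in the class, so the union of these carriers is quasiconvex. There are finitely many $G$--orbits of pairs consisting of a variable and a vertex of its carrier. This gives cocompactness, and the first assertion follows.

Now fix $o$. Direct each link of $\sigma$ toward an end that the center separates from the projection of $o$ to $\sigma$. Call $T$ dependent if some link points to a variable on $T$. In that case a geodesic from $o$ to the gate of $T$ ends by following $\sigma$ from its center to $T$, with error $O(1)$. This gives (2). By Lemma~\ref{Lem:Nielsen}, it also shows that no two links point to the same variable. So a class contains at most one variable to which no link points, giving (1). Finally, suppose the gate is within $\eps\ell/20$ of $y$. Then a key of $\sigma$ lies within $O(1)$ of the last $\ell/2$ edges of $[o,y]$. There are at most $B$ such $\sigma$, giving (3).
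\end{proof}

\subsection{Random hyperplanes}
Let $R=30\kappa h\geq\ell$. Apply Lemma~\ref{Lem:Separable} to one class stabilizer from each of the finitely many orbits. By the cocompactness in Lemma~\ref{Lem:Classes}, we obtain a normal subgroup $G_h$ with this property: distinct classes that have variables within $R$ of a common vertex lie in distinct $G_h$--orbits. Its index is $e^{O(h)}$, where the implied constant depends on $\cF$.

Give each $G_h$--orbit of classes the value $1$ with probability $\theta$ and the value $0$ otherwise, independently. Each variable takes the value of its class. Call $T$ \emph{active} if there is a type $i$ for which
\[ (T,i,0)=1\qquad\text{or}\qquad (T,i,1)=\dots=(T,i,m)=0 . \]
The set of active hyperplanes is $G_h$--invariant, and its law is $G$--invariant. By the definition of the links, \emph{every $\sigma\in\cF$ has an active mark}. By Lemma~\ref{Lem:Classes}, each hyperplane is active with the same probability $p\in[\theta,2Q\theta]$. The hyperplanes within $\eps\ell/20$ of a given vertex are active independently.

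A \emph{chain} is a finite sequence of distinct active hyperplanes in which consecutive carriers intersect.

\begin{lem}\label{Lem:Chains}
There is a $G$--invariant event $\mathcal E$ whose probability tends to $1$ as $h\to\infty$, and for each vertex $o$ there is an event ``$o$ is bad'', with the following properties. The probability that $o$ is bad is $O(p^{1/8})$, with a constant depending only on $X$. On $\mathcal E$, if $o$ lies on a geodesic between two vertices of the carriers of a chain, then $o$ is bad and the chain comes within $R$ of $o$.
\end{lem}

\begin{proof}
Let $F(x,s)$ be the event that there exist
\begin{itemize}
\item a set $\Theta\ni x$ of at most $s$ vertices, connected by steps of length at most $7\kappa$, and
\item at least $s/8$ active hyperplanes, each within $7\kappa$ of $\Theta$ and within $R$ of $x$, whose variables lie in pairwise distinct classes.
\end{itemize}
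The number of choices for $\Theta$ and the hyperplanes is at most $c_0^s$, with $c_0$ depending only on $X$. So $F(x,s)$ has probability at most $(c_0p^{1/8})^s$, and we may assume $c_0p^{1/8}\leq\frac12$. Let $\mathcal E$ be the event that no $F(x,s)$ with $s\geq(3/2)^h$ occurs. Since $F(x,s)$ depends only on the $G_h$--orbit of $x$, the probability that $\mathcal E$ fails is at most $e^{O(h)}2^{-(3/2)^h}$, which tends to $0$. Call $o$ bad if an active hyperplane is within $2\kappa$ of $o$, or if $F(x,s)$ occurs for some $s\geq1$ and some $x$ at distance $2\kappa$ from $o$. This has probability $O(p^{1/8})$.

Now assume $\mathcal E$, and consider $o$ and a chain as in the statement. We may assume that the chain is not within $2\kappa$ of $o$.

\emph{Step 1: a binary tree.} Let $T$ be a hyperplane at distance at least $t$ from $o$. Its \emph{shadow at level $t$} is the set of points at distance $t$ from $o$ on geodesics from $o$ to its carrier. This set has diameter at most $\kappa$, and consecutive hyperplanes of a chain have intersecting shadows. Call a chain \emph{wide at level $t$} if it has distance at least $t$ from $o$ and the union of its shadows has diameter at least $2\kappa$. For a minimal wide chain, this diameter is less than $3\kappa$. Pick a point of the union and call it the \emph{location} of the chain.

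Our chain is wide at level $2\kappa$. Take a minimal wide subchain as the root of a tree. Suppose that a node of the tree is a minimal wide chain at level $t$. If it contains a hyperplane at distance less than $t+4\kappa$ from $o$, declare it a leaf. The gate of that hyperplane is within $7\kappa$ of the location. Otherwise, by divergence of geodesics, the union of its shadows at level $t+4\kappa$ has diameter at least $8\kappa$. It then contains two disjoint minimal wide subchains at that level. These are its children, and their locations are within $7\kappa$ of its own. The tree is finite, and distinct leaves give distinct active hyperplanes.

\emph{Step 2: stumps.} A \emph{stump} at a node is a subtree rooted there in which every node has zero or two children. It is \emph{good} if at least half of its leaves are leaves of the whole tree. Consider a good stump of depth at most $2h$, with $s$ nodes, whose root has location $x$. It yields at least $s/4$ active hyperplanes with gates within $7\kappa$ of its locations. These gates are covered by $1+O(s/\ell)$ balls of radius $\eps\ell/20$. If $s\geq\nu$, then at most $s/8$ of the hyperplanes are dependent, by Lemma~\ref{Lem:Classes}(3). If $s<\nu$ and the stump is at the root of the tree, then none is dependent, by Lemma~\ref{Lem:Classes}(2). In both cases $F(x,s)$ occurs.

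It now suffices to show that the root has a good stump of depth at most $h$. If not, take a deepest node $y$ that has no such stump. For $j\leq h$, the stump formed by all descendants of $y$ down to depth $j$ is not good. So the number of its leaves grows by a factor of at least $3/2$ when $j$ increases by one. Take $j=h$ and attach a good stump of depth at most $h$ to each leaf. The result is a good stump of depth at most $2h$ with $s\geq(3/2)^h\geq\nu$ nodes. This contradicts $\mathcal E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Sheets}]
Let $\Omega$ be the finite $G$--set of outcomes in $\mathcal E$, each repeated in proportion to its probability. For $\omega\in\Omega$, the active hyperplanes cut the vertex set into convex sets $Z$. Take all triples $(\omega,Z,A)$, where $A$ is a component of the complement of $Z$, and put $w=2p|\Omega|$.

Property (2) holds because every $\sigma$ has an active mark. An edge dual to an active hyperplane belongs to exactly two sheets of that outcome, and other edges belong to none. This gives (3) when $h$ is large.

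We claim that the hyperplanes dual to any two edges of a sheet are joined by a chain of hyperplanes dual to edges of that sheet. Each such hyperplane $T$ has a halfspace $T^+$ disjoint from $Z$, and $A$ is the union of these halfspaces. Every edge in $A$ lies in one of them, since an edge is dual to only one hyperplane. So any two are joined by a sequence of halfspaces in which consecutive terms meet. Two hyperplanes adjacent to $Z$ whose halfspaces $T^+$ meet must cross. This proves the claim.

Let $o\in Z$ lie on a geodesic between endpoints in $Z$ of two edges of the sheet. By the claim and Lemma~\ref{Lem:Chains}, $o$ is bad and is within $R+1$ of $A$. So $o$ is within $R+1$ of an edge of the sheet, which gives (1).

For (4), put $L=\lceil p^{-15/16}\rceil$, and call an edge active if its hyperplane is. A pair $(S,e)$ as in (4) satisfies one of the following.
\begin{enumerate}[\:\:(i)]
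\item Another edge of $P$ within $L$ of $e$ is active.
\item Case (i) fails and $P$ contains a second edge of $S$. Then $P\cap Z$ has at least $L$ vertices, and all of them are bad.
\item On one side of $e$, the geodesic $P$ continues for $\nu$ edges, and at most $V$ of them are active.
\end{enumerate}
Indeed, if (iii) fails, then $(*)$ shows that vertices of $P$ farther than $3\nu$ from $e$ are farther than $\nu$ from $Z$. The expected number of pairs in case (i) is $O(Lp^2|J|)$. In case (ii) it is $O(p^{1/8}(|J|+2L)/L)$, because each interval $P\cap Z$ accounts for at most two pairs. The constants here depend only on $X$, so both numbers are $O(p^{17/16}(|J|+\ell))$. In case (iii) the expectation is $o(1)|J|$ as $\ell\to\infty$. Conditioning on $\mathcal E$ at most doubles these bounds. So (4) holds when $\theta$ is small and $\ell$ is large.
\end{proof}

\section{Controlling overlaps in generic quotients}\label{Sec:Overlaps}

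We now turn to random relators. We work with a slightly more general model, which also covers Theorem~\ref{Thm:Other}.

\begin{conv}\label{Conv:Model}
Fix $0<d<\frac16$. The classes $[g_1],\dots,[g_k]$ are independent samples from a distribution on the classes with $|g|\leq\ell$, under which each class has probability at most $e^{-(1-d)b\ell}/k$. Put
\[ \eps=\tfrac1{20}\big(\tfrac16-d\big),\qquad D=d+10\eps=\tfrac16-10\eps . \]
Let $N=\nclose{g_1,\dots,g_k}$, let $\oG=G/N$, and let $\oX=N\backslash\tX$. Represent $[g_i]$ by a based closed path $r_i$ whose lifts are geodesic lines, and call it a \emph{relator}. These lifts are called \emph{axes}. We index them by the cosets of $\langle g_i\rangle$, and axes with different indices count as distinct. A \emph{cell} $C$ is an $N$--orbit of axes, viewed as a closed path in $\oX$ of length $|C|=|r_i|$. The group $\oG$ acts freely on cells. For a cell or relator $C$, put
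\[ \beta(C)=|C|-(1-D)\ell\ \leq\ D\ell . \]
Implied constants depend only on $X$ and $d$, unless we say otherwise.
\end{conv}

Since $|C|\leq\ell$, we have
\begin{equation}\label{Eqn:Budget}
s|C|-t\beta(C)\geq(s-tD)\ell\qquad\text{whenever } s\leq t .
\end{equation}

\subsection{Predictable blocks}
Cut each relator into \emph{blocks} of length $\nu$, the last possibly shorter. Consider a list of distinct relators. We allow it to be preceded by an arbitrary closed geodesic $r_0$ of length at most $\ell$, and we set $|r_0|=0$ if there is none. Order all edges by their place in the list and then along their relator. Fix a large constant $\kappa'$ depending only on $X$. A block of a relator is \emph{predictable} if the endpoints of a lift of the block both lie within $\kappa'$ of
\begin{itemize}
\item one bi-infinite lift of an earlier member of the list, or
\item one lift of the part of its own relator that precedes it.
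\end{itemize}
Let $\Pi_j$ be the total length of the predictable blocks in the $j$th relator of the list, and let $\beta_j$ be the value of $\beta$ on that relator.

\begin{lem}\label{Lem:Count}
For each fixed $K$, the following hold with overwhelming probability.
\begin{enumerate}[\:\:$(1)$]
\item Every relator has $\beta\geq9\eps\ell$.
\item Every list of at most $K$ relators satisfies $\sum\Pi_j\leq|r_0|+\sum(\beta_j-9\eps\ell)$.
\item Take parallel segments of length at most $\ell$, on distinct axes of listed relators, or on one such axis and a lift of $r_0$. For all but $O(\nu)$ pairs of corresponding edges, the later edge lies in a predictable block.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem~\ref{Thm:Growth}, there are $O(e^{(1-d-\eps)b\ell})$ classes shorter than $(1-d-\eps)\ell$. This gives (1).

If (2) fails for a list of $n$ relators, then $r_0$ and the unpredictable blocks have total length less than $(1-d-\eps)\ell n$. We count such tuples of classes. There are $O(\sqrt\ell)$ blocks, so the lengths and the set of predictable blocks can be chosen in $e^{o(\ell)}$ ways. Choose $r_0$, and then reveal the homotopy classes of the blocks in order. A block of length $t$ has $O(e^{bt})$ possibilities. A predictable block has only $O(\ell^2)$, because the earlier material is known up to bounded distance. So there are at most $e^{(1-d-\eps)b\ell n+o(\ell)}$ such tuples. A given tuple occurs among the relators with probability at most $e^{-(1-d)b\ell n}$. This gives (2).

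For (3), only the case of two axes of the same relator needs an argument. After cutting into boundedly many pieces, we may assume that neither segment passes through the basepoint of that relator. Where corresponding edges are at least $2\nu$ apart along the relator, the later block is predictable, except at the ends of the segment. This covers all but $O(\nu)$ pairs, unless the segments have the same orientation and are shifted by less than $2\nu$. In that case some $g\neq1$ moves all points of one segment by the same amount, at most $2\nu$, up to an error $O(1)$. By \eqref{Eqn:Displacement}, the distance to the axis of $g$ is nearly constant along the segment. So the segment stays within $O(1)$ of that axis, except near its ends. Some power of $g$ has translation length between $2\nu$ and $5\nu$. Hence every block farther than $10\nu$ from the ends is predictable.
\end{proof}

From now on we assume the conclusions of Lemma~\ref{Lem:Count}, with $K$ large enough for the finitely many applications below. Suppose we are given several copies of at most $K$ relators. List the relators by decreasing multiplicity $m_1\geq m_2\geq\cdots$, with no $r_0$. Applying (2) to each initial part of the list and summing by parts gives
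\begin{equation}\label{Eqn:Abel}
\sum m_j\Pi_j\leq\sum m_j(\beta_j-9\eps\ell).
\end{equation}

\subsection{Diagrams}
Consider a closed path in $\oX$ divided into $q$ \emph{sides}, each of which lifts to a geodesic. Some sides may be designated as \emph{arcs}. These must be subpaths of pairwise distinct cells, going at most once around. A \emph{diagram} for the path is a map to $\oX$ from a disc with $n$ holes. It sends the outer boundary to the path, and each inner boundary, called a \emph{face}, once around a cell. Diagrams exist by the definition of $N$. A diagram is \emph{minimal} if $n$ is least possible, where we allow each arc to be replaced by the complementary arc of its cell. Faces and arcs are together called \emph{plates}.

A \emph{band} is a rectangle in the holed disc, with two opposite edges on faces or sides, that lifts to a rectangle joining parallel segments of length greater than $10\kappa$. We call this length the length of the band. A \emph{rung} is a path across the band joining corresponding vertices. Up to homotopy, a rung has length at most $\kappa$.

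\begin{lem}\label{Lem:Bands}
A minimal diagram contains $O(n+q)$ bands with disjoint interiors that cover all but $O(n+q)$ boundary edges. A band between plates lifts to a band between distinct axes. For any set $\mathcal P$ of plates, the bands with both edges on $\mathcal P$ have total length at most
\[ \sum_{C\in\mathcal P}\beta(C)+O(\nu(n+q)). \]
\end{lem}

\begin{proof}
Choose $n$ cuts with disjoint interiors that join the boundary circles in a tree. Make them geodesic by a homotopy, and choose them to have least total length. Cutting along them gives a polygon in $\tX$ with $O(n+q)$ sides. Apply Lemma~\ref{Lem:Polygon} and discard the short rectangles. Suppose a remaining rectangle joins a cut to a face or side. Then its middle rung, followed by the appropriate half of the cut, is a shorter replacement for that cut. This is impossible. Discarding the rectangles between two cuts proves the first assertion.

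The boundary orientation runs along the two edges of a band in opposite directions. So if a band joins an axis to itself, it joins two different plates, which run along the cell in opposite directions. They are not both arcs. If both are faces, they cancel. If one is an arc, absorbing the face replaces that arc by its complement. Either move contradicts minimality.

The plates of $\mathcal P$ and the bands between them form a planar graph. By the planar separator theorem \cite{LT}, we can delete at most $\eps|\mathcal P|$ plates so that every remaining component has at most $K(\eps)$ plates. Bands on deleted plates have total length at most $\eps\ell|\mathcal P|$. Within a component, charge each pair of corresponding edges in a band to the later edge. Each edge of a plate is charged at most once. Lemma~\ref{Lem:Count}(3) and \eqref{Eqn:Abel} bound the total by $\sum(\beta-9\eps\ell)$, plus $O(\nu)$ for each band. Now sum over the components and use Lemma~\ref{Lem:Count}(1).
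\end{proof}

\begin{prop}\label{Prop:Hyperbolic}
Every essential closed path in $\oX$ has length at least $2\ell/3$. The $1$--skeleton of $\oX$ is $O(\ell)$--hyperbolic.
\end{prop}

\begin{proof}
Take an essential closed path of length $L$. Straighten it to a single side, and take a minimal diagram. It has $n\geq1$ faces, and Lemma~\ref{Lem:Bands} gives $\sum|C|\leq2\sum\beta(C)+L+O(\nu n)$. By \eqref{Eqn:Budget}, $L\geq\frac23\ell n$.

Let the area of a closed path be the least number of loops of length at most $\ell$ needed to fill it. In $\tX$, a path of length $L$ has area $O(1+L/\ell)$. We show by induction on $L$ that a path of length $L>\ell$ in $\oX$ has area $O(L/\ell)$, and in particular at most $L$. In the diagram above, take the union of the boundary circles and bands, and keep the component containing the outer boundary. The straightening, and the faces and bands of this component, cost $O(L/\ell)$. What remains is a union of discs whose boundaries have total length $O(n+1)=O(L/\ell)$. By induction, these cost at most their length. So $\oX$, rescaled by $1/\ell$, satisfies a linear isoperimetric inequality with constants independent of $\ell$. It is therefore uniformly hyperbolic \cite[Thm III.H.2.9]{BH}.
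\end{proof}

It follows that balls of radius $\ell/20$ in $\oX$ lift isometrically, and that distinct axes of one cell are at least $\ell/6$ apart. In particular, a band between plates joins distinct cells.

For $Z\subset\tX$, the \emph{overlap} of $Z$ with an axis is the smallest segment of the axis that contains all of its vertices within $\kappa$ of $Z$.

\begin{lem}\label{Lem:Embed}
Let $z\subset\tX$ be a geodesic whose overlap with each axis of each cell $C$ has length at most $|C|/2+\eps\ell$. Then at most one axis of each cell comes within $\kappa$ of $z$. Moreover $\dist(z,gz)>\ell/10$ for all $1\neq g\in N$.
\end{lem}

\begin{proof}
Two axes of one cell within $\kappa$ of $z$ give a closed path in $\oX$, made of a segment of $z$, two paths of length at most $\kappa$, and an arc. It is essential for either choice of arc. Among all such paths take a diagram with the fewest faces, say $n\geq1$. All bands from a given face to $z$ lift to the same axis. Otherwise two of their rungs would cut off a diagram of the same kind with fewer faces. So they cover at most $|C|/2+\eps\ell$ of that face.

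Let $s$ be the total length of the bands between faces, and $s'$ that of the bands between plates. By Lemma~\ref{Lem:Bands},
\[ \sum_{\text{faces}}\big(|C|/2-\eps\ell\big)\leq s+s'+O(n)\leq2\sum_{\text{faces}}\beta(C)+D\ell+O(\nu n). \]
This is impossible, since $|C|/2-2\beta(C)\geq(\frac16+20\eps)\ell$ by \eqref{Eqn:Budget}. The second assertion follows from the first by the same count, with a side of length at most $\ell/10$ in place of the arc.
\end{proof}

\begin{prop}\label{Prop:TorsionFree}
The group $\oG$ is torsion-free.
\end{prop}

\begin{proof}
Otherwise, choose $g\notin N$ with a power $g^j\in N$, $j\geq1$, and with $|g|$ least. Let $z$ be a geodesic line along which $g$ translates. We claim that $|g|\geq(\frac12+20\eps)\ell$. We may assume $|g|\leq\ell$. Take a minimal diagram for the closed path with one side given by $g^j$, and let $n\geq1$ be its number of faces. Apply Lemma~\ref{Lem:Count} to lists of one relator, with $r_0$ representing $g$. The bands from a face $C$ to the side cover at most $|g|+\beta(C)$, plus $O(\nu)$ for each band. Hence $\sum|C|\leq3\sum\beta(C)+n|g|+O(\nu n)$, and \eqref{Eqn:Budget} gives the claim.

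Suppose $z$ has an overlap longer than $|C|/2+\eps\ell$. Then a segment of $z$ of length at most $|g|$ can be shortened in $\oX$, by going the other way around $C$. This produces a shorter element of $gN$, which is impossible. So Lemma~\ref{Lem:Embed} applies to $z$, and contradicts $g^jz=z$.
\end{proof}

\subsection{Bundles and keys}
A \emph{track} is a cell, a geodesic of $\oX$, or the image of a geodesic of $\tX$ of length at most $\ell/2$. By Proposition~\ref{Prop:Hyperbolic}, a track meets a ball of radius $\ell/20$ along a single lifted geodesic. Take boundedly many tracks of length $O(\ell)$, cover them by boundedly many such balls, and apply tree approximation in each ball. We obtain the following picture.

After discarding $O(1)$ segments of length $O(\ell^{2/3})$, around the endpoints and the branch points, the tracks break into $O(1)$ segments. These fall into \emph{bundles} of pairwise parallel segments, with at most one segment from each track. If $x$ lies in a bundle, then the tracks that come within $\ell^{2/3}$ of $x$ are exactly those of the bundle, and they run parallel across the ball of radius $\ell^{2/3}$ about $x$.

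For $E\subset\oX$, let $\mu(E)$ be $\nu$ times the largest size of a $\nu$--separated subset of $E$. For a finite set $Y$ of cells, which we also regard as a subset of $\oX$, put
\[ \phi(E,Y)=\mu(E\cup Y)-(1-D)\ell\,|Y|,\qquad \phi(Y)=\phi(\emptyset,Y). \]
For any union of some of our tracks, $\mu$ is the total length of the bundles it meets, up to $o(\ell)$. So, for such unions,
\begin{equation}\label{Eqn:Submodular}
\mu(E_1\cup E_2)+\mu(E_0)\leq\mu(E_1)+\mu(E_2)+o(\ell)\quad\text{if }E_0\subset\neb_\nu(E_1)\cap\neb_\nu(E_2).
\end{equation}
Also, if $Y$ has bounded size, then
\begin{equation}\label{Eqn:Phi}
\sum_{C\in Y}|C|-\mu(Y)=\sum_{C\in Y}\beta(C)-\phi(Y)\qquad\text{and}\qquad\phi(Y)\geq\eps\ell\,|Y| .
\end{equation}
The equality is the definition. For the inequality, look at a cross-section of a bundle. By Lemma~\ref{Lem:Count}(3), all of its edges but the earliest lie in predictable blocks, with $O(\nu)$ exceptions in total. So \eqref{Eqn:Abel} bounds the left side of the equality by $\sum(\beta-9\eps\ell)+o(\ell)$.

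\begin{prop}\label{Prop:Forbidden}
There is an $(\eps,B)$--sparse family $\cF$, with $B$ depending only on $d$, that has the following property. Let $Y$ be a set of at most $2/\eps$ cells, and let $C\in Y$. Then every segment of an axis of $C$ of length at least
\[ \min\{2D\ell,\ D\ell+2\phi(Y)\}+10\eps\ell \]
contains a member of $\cF$.
\end{prop}

\begin{proof}
For each subpath $\tau$ of a cell with $|\tau|\leq\ell/2$, choose equivariantly a set $Y_\tau$ that minimizes $\phi(\tau,\cdot)$ among sets of at most $2/\eps$ cells. Comparing with the empty set and using \eqref{Eqn:Phi} gives $|Y_\tau|<1/\eps$. Say that $\tau\subset C$ \emph{determines} $C$ if $C\in Y_\tau$. Cut each relator into \emph{units} of length between $\eps\ell/2$ and $\eps\ell$. Let $\cF$ consist of all decomposed segments $u_1\tau_1u_2\tau_2u_3$ on axes, of length at most $\ell/2$, in which the five parts are nonempty unions of units and both $\tau_i$ determine the cell.

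To check sparseness, let $P$ be the image in $\oX$ of a geodesic of length at most $\ell/2$. Suppose $\tau\subset\neb_\nu(P)$, and let $Y'$ be a bounded set of cells. By \eqref{Eqn:Submodular} and the minimality of $Y_\tau$,
\[ \phi(P,Y'\cup Y_\tau)-\phi(P,Y')\leq\phi(\tau,Y_\tau)-\phi(\tau,Y_\tau\cap Y')+o(\ell)\leq o(\ell). \]
Suppose that $\lceil1/\eps\rceil$ different cells are determined by such $\tau$. The union $Y''$ of the corresponding sets $Y_\tau$ then satisfies $\ell\leq\phi(P,Y'')\leq\ell/2+o(\ell)$, which is absurd. So there are fewer such cells. Each has boundedly many axes near the given geodesic, and each of these axes carries boundedly many members of $\cF$ near it. Thus $\cF$ is sparse.

Now let $C\in Y$, and suppose that neither $\tau\subset C$ nor $\tau'\subset C$ determines $C$. Adding $C$ to $Y_\tau$ changes $\phi(\tau,\cdot)$ by at most $\beta(C)-|\tau|+o(\ell)$. So $|\tau|\leq D\ell+o(\ell)$, and likewise for $\tau'$. Next, $\phi(\tau,Y_\tau)\leq\phi(\tau,Y)=\phi(Y)$, and likewise for $\tau'$. By \eqref{Eqn:Submodular} and $\phi(Y_\tau\cap Y_{\tau'})\geq0$, we get $\phi(\tau\cup\tau',Y_\tau\cup Y_{\tau'})\leq2\phi(Y)+o(\ell)$. Adding $C$ gives
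\[ 0\leq\phi(Y_\tau\cup Y_{\tau'}\cup\{C\})\leq2\phi(Y)+D\ell-|\tau\cup\tau'|+o(\ell). \]
Hence $|\tau\cup\tau'|\leq M+o(\ell)$, where $M=\min\{2D\ell,\ D\ell+2\phi(Y)\}\geq D\ell$.

Take a segment of length $\lceil M+10\eps\ell\rceil<\ell/2$. At each end, remove any partial unit and one whole unit. What remains is a segment $J$ of length at least $M+6\eps\ell$, so it determines $C$. Let $\tau_1$ and $\tau_2$ be the shortest initial and terminal unions of units of $J$ that determine $C$. If they covered $J$, removing the inner unit from each would contradict the previous paragraph. So they are separated by at least one unit, and they are the keys of a member of $\cF$.
\end{proof}

\section{Walls in the quotient}\label{Sec:Walls}

In this section we assemble sheets into walls of $\oX$ and check the hypotheses of Theorem~\ref{Thm:Sageev}.

\subsection{Pairing the sheets}
Apply Theorem~\ref{Thm:Sheets} to the family of Proposition~\ref{Prop:Forbidden}, with $\eta\to0$ slowly as $\ell\to\infty$. Take two copies of every sheet, and double $w$. The overlap of a chamber with an axis contains no member of $\cF$. So, for any set $Y\ni C$ of at most $2/\eps$ cells, its overlap with an axis of $C$ has length at most
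\begin{equation}\label{Eqn:Overlap}
(2D+10\eps)\ell-\big(D\ell-2\phi(Y)\big)_+\ \leq\ \ell/3 .
\end{equation}
Thus Lemma~\ref{Lem:Embed} applies to every geodesic in a chamber. It follows that chambers embed in $\oX$. From now on a \emph{sheet} is an $N$--orbit of sheets, viewed in $\oX$. A sheet \emph{touches} a cell if its chamber comes within $\kappa$ of it. By Lemma~\ref{Lem:Embed}, they then have a single overlap, which is a subpath of the cell.

Consider the sheets that cross a cell $C$. Their number is even. By Theorem~\ref{Thm:Sheets}, all but $o(w\ell)$ of them cross cleanly, and each subpath $J\subset C$ contains the midpoints of $w|J|+o(w\ell)$ of their overlaps. Pair each sheet that does not cross cleanly with one that does, in such a way that their midpoints are antipodal up to $o(\ell)$. List the remaining sheets in the cyclic order of their midpoints, and pair opposite ones. Do this $\oG$--equivariantly. Then:
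\begin{itemize}
\item[$(**)$] In every pair the two midpoints are antipodal up to $o(\ell)$, and one of the two overlaps has length $o(\ell)$.
\end{itemize}

Form the graph whose vertices are sheets and whose edges are pairs. A \emph{wall} is a component of this graph. The \emph{edges of a wall} are the edges of $\oX$ that belong to its sheets.

\subsection{Galleries}
A \emph{gallery} is a sequence $S_0,C_1,S_1,\dots,C_m,S_m$ in which $S_{i-1}$ and $S_i$ are paired in $C_i$, and $C_i\neq C_{i+1}$. A \emph{route} along it is a path $z_0\alpha_1z_1\cdots\alpha_mz_m$, where $z_i$ is a geodesic in the chamber of $S_i$, and $\alpha_i$ is either arc of $C_i$ between the points where $S_{i-1}$ and $S_i$ cross it. We take these points in the chambers.

In a diagram whose boundary contains a route, the \emph{exposed length} of a plate is the length not covered by bands to the $z_i$. Suppose that a face $C$ has bands to only one $z_i$, or only to $z_{i-1}$ and $z_i$ with $C=C_i$. By \eqref{Eqn:Budget}, \eqref{Eqn:Overlap} and $(**)$, its exposed length is at least
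\begin{equation}\label{Eqn:Face}
|C|-(2D+10\eps)\ell-o(\ell)\ \geq\ 2\beta(C)+24\eps\ell+\ell/3 .
\end{equation}
Suppose that $\alpha_i$ has no bands to $z_j$ for $j\neq i-1,i$. It contains one of the two gaps between the overlaps of $S_{i-1}$ and $S_i$. So, for $Y\ni C_i$ as in \eqref{Eqn:Overlap}, its exposed length is at least
\begin{equation}\label{Eqn:Arc}
\begin{split}
\tfrac12|C_i|-(D+5\eps)\ell&+\tfrac12\big(D\ell-2\phi(Y)\big)_+-o(\ell)\\
&\geq\ 2\beta(C_i)+24\eps\ell+\tfrac12\big(D\ell-2\phi(Y)\big)_+ .
\end{split}
\end{equation}

\begin{lem}\label{Lem:Touch}
Suppose that a gallery has $m\geq1$, and that $S_0$ and $S_m$ both touch a cell $C_0$. Then $m=1$ and $C_0=C_1$.
\end{lem}

\begin{proof}
Take a counterexample with $m$ least. Close up a route by two paths of length at most $\kappa$ and an arc of $C_0$. By the choice of $m$, a cell touched by $S_i$ and $S_j$, with $0<j-i<m$, must be $C_j$, with $j=i+1$. So for $i\geq1$ the cell $C_i$ is touched only by the terms $S_{i-1}$ and $S_i$ of the gallery, and $C_0,\dots,C_m$ are distinct.

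Among all such closed paths with this $m$, take a diagram with the fewest faces, say $n$. Suppose a face has bands to two of the $z_i$, and its cell is not one of $C_1,\dots,C_m$. Then these are $z_0$ and $z_m$, and two rungs cut off a counterexample with fewer faces. So \eqref{Eqn:Face} and \eqref{Eqn:Arc} apply to all plates other than the arc of $C_0$. Let $s$ be the total length of the bands between these plates, and let $s'$ be that of the bands between all plates. The total exposed length of these plates is at most $s+s'+O(n+m)$. Lemma~\ref{Lem:Bands} now gives
\[ n\ell/3+24\eps\ell\,(n+m)\leq D\ell+O(\nu(n+m)). \]
Thus $n=0$ and $m\leq1/\eps$.

Put $Y=\{C_1,\dots,C_m\}$ and $Y'=Y\cup\{C_0\}$. A cross-section of a bundle of $j$ cells meets at most $j-1$ bands. So \eqref{Eqn:Phi} gives
\[ s\leq\sum_{C\in Y}\beta(C)-\phi(Y)+o(\ell),\qquad s'\leq\sum_{C\in Y}\beta(C)+D\ell-\phi(Y')+o(\ell). \]
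Let $t=\min\{\phi(Y),\phi(Y')\}$. Using \eqref{Eqn:Arc} for whichever set attains $t$, we obtain
\[ 24\eps\ell\,m+\tfrac m2(D\ell-2t)_+\leq D\ell-2t+o(\ell). \]
This is impossible for $m\geq2$. If $m=1$, then $s=0$, and the first line of \eqref{Eqn:Arc} gives $\frac12|C_1|-(D+5\eps)\ell\leq\beta(C_1)+D\ell+o(\ell)$. By \eqref{Eqn:Budget} this implies $(\frac12-3D-5\eps)\ell\leq o(\ell)$, which is false.
\end{proof}

So the cells of a gallery are distinct, and a wall has at most one pair in each cell. Also \eqref{Eqn:Face} and \eqref{Eqn:Arc} hold in every diagram below. If a route is closed up by at most two sides of total length $L$, then Lemma~\ref{Lem:Bands} shows that a minimal diagram satisfies
\begin{equation}\label{Eqn:Plates}
23\eps\ell\cdot\#\{\text{plates}\}\leq L+O(\nu).
\end{equation}

\begin{prop}\label{Prop:Quasiconvex}
The edges of a wall form a quasiconvex set, which is the coboundary of a set of vertices of $\oX$. A geodesic between two edges of a wall stays within $O(\ell)$ of its chambers.
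\end{prop}

\begin{proof}
By \eqref{Eqn:Plates}, the chambers at the ends of a gallery with $m\geq1$ are at least $22\eps\ell$ apart. So a wall is a tree of sheets with disjoint sets of edges. Moreover, in our diagrams no band joins two different $z_i$. No band joins a $z_i$ to itself, by Lemma~\ref{Lem:Embed}. So all but $O(n+m+1)$ edges of the $z_i$ lie in bands to plates or to the closing sides. Close up a route by a geodesic of length $L$. By \eqref{Eqn:Plates}, the route has length $O(L+\ell)$. This applies to subroutes too, so routes are $(O(1),O(\ell))$--quasigeodesics.

By Proposition~\ref{Prop:Hyperbolic}, a route is within Hausdorff distance $O(\ell)$ of a geodesic with the same endpoints. This gives the last assertion. Quasiconvexity follows from Theorem~\ref{Thm:Sheets}(1), since there are finitely many orbits of sheets.

A closed path that lifts to a closed path in $\tX$ contains an even number of edges of each sheet. A cell contains an even number of edges of each wall, because the sheets crossing it are paired. The cells normally generate $\pi_1\oX$. So every closed path contains an even number of edges of each wall.
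\end{proof}

\subsection{Separation}
Let $K$ be a large integer, to be chosen at the end of this subsection, and let $\gamma$ be a geodesic in $\oX$ of length $K\ell$. Here the terms $o(\cdot)$ and $O_K(\cdot)$ may depend on $K$, while the terms $O(\cdot)$ do not.

Fix $K'$ much larger than $K$, and let $Y$ minimize $\phi(\gamma,Y)$ among sets of at most $K'$ cells. By \eqref{Eqn:Phi}, $|Y|\leq2K/\eps$. Put $U=\gamma\cup Y$. The neighborhood $\neb_\nu(U)$ is connected. Otherwise, deleting the cells of a component that misses $\gamma$ would decrease $\phi$, again by \eqref{Eqn:Phi}. So any two points of $U$ are joined by a side of length $O_K(\ell)$ that stays within $O_K(\nu)$ of $U$.

\begin{lem}\label{Lem:Closed}
Suppose that a route starts on $U$ and ends within $\rho\leq K\ell$ of $U$. Close it up by a geodesic of length at most $\rho$, and a side of length $O_K(\ell)$ within $O_K(\nu)$ of $U$. In a minimal diagram, the number of plates whose cells are not in $Y$ is at most $(\rho+o(\ell))/(24\eps\ell)$. All but $O(\rho)+O_K(\nu)$ edges of the $z_i$ lie within $O_K(\nu)$ of $U$.
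\end{lem}

\begin{proof}
By \eqref{Eqn:Plates} there are $O_K(1)$ plates. We take $K'$ larger than this bound plus $2K/\eps$. Call a plate \emph{new} if its cell is not in $Y$. List the cells $C'_1,C'_2,\dots$ of the new plates by decreasing multiplicity. Let $\Pi'_j$ be the length of the part of $C'_j$ within $\ell^{2/3}$ of $U\cup C'_1\cup\dots\cup C'_{j-1}$. The minimality of $Y$ gives $\sum_{i\leq j}\Pi'_i\leq\sum_{i\leq j}\beta(C'_i)+o(\ell)$ for every $j$.

Consider the bands from a new plate to another plate or to the side near $U$. Charge each one to its new plate, or to the later one if both are new. Summing by parts, their total length is at most $\sum_{\rm new}\beta+o(\ell)$. So the new plates have total exposed length at most $2\sum_{\rm new}\beta+\rho+o(\ell)$. The first assertion now follows from \eqref{Eqn:Face} and \eqref{Eqn:Arc}. In particular, the new plates have total length $O(\rho)$. All but $O_K(1)$ edges of the $z_i$ lie in bands to plates or closing sides, and the second assertion follows.
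\end{proof}

When $\rho=O_K(\nu)$, there are no new plates, and the whole route stays within $O_K(\nu)$ of $U$.

\begin{prop}\label{Prop:Separate}
There is $K$, depending only on $X$ and $d$, with the following property. If $\gamma$ is a segment of length $K\ell$ in a geodesic $\gamma^+\subset\oX$, then some wall has exactly one edge on $\gamma^+$, and this edge lies on $\gamma$.
\end{prop}

\begin{proof}
\emph{Step 1: generic walls.} Decompose $\gamma$ and the cells of $Y$ into bundles. Call a sheet \emph{generic} if it crosses one of these tracks cleanly, at a point $x$ of a bundle. We claim that every point of its chamber within $O_K(\nu)$ of $U$ is then within $\ell^{2/3}$ of $x$. By Lemma~\ref{Lem:Closed}, a geodesic in the chamber from $x$ to such a point stays within $O_K(\nu)$ of $U$. If it were longer than $\ell^{2/3}$, it would fellow-travel the track for much more than $3\nu$. This contradicts cleanness and proves the claim. Consequently, a generic sheet has one edge on each track of its bundle, and no other edge on $U$.

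Call a wall \emph{generic} if all of its sheets with an edge on $U$ are generic. By Lemmas~\ref{Lem:Touch} and~\ref{Lem:Closed}, a wall has at most $|Y|+1$ sheets with an edge on $U$, and they are connected by pairs in cells of $Y$. By Theorem~\ref{Thm:Sheets}, only $o(w\ell)$ sheets with an edge on $U$ belong to non-generic walls. We ignore these walls from now on. A bundle of length $t$ is crossed by $wt+o(w\ell)$ of the remaining sheets.

\emph{Step 2: many walls have exactly one edge on $\gamma$.} Whenever two sheets of one wall cross $\gamma$, join their crossing points by a route, close it up along $\gamma$, and choose a minimal diagram. Let $Y^*$ be the set of cells of all plates of all these diagrams. By Lemma~\ref{Lem:Closed}, $Y^*\subset Y$. In these diagrams every $z_i$ has length $o(\ell)$, by Step 1. So every $C\in Y^*$ has a subpath of length $|C|/2-o(\ell)$ that lies, up to $o(\ell)$, in bundles containing $\gamma$ or another cell of $Y^*$.

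There are $\frac w2\sum_{Y^*}|C|+o(w\ell)$ pairs in the cells of $Y^*$. Note that $j\leq2(j-1)$ for $j\geq2$. So by \eqref{Eqn:Phi}, at most $2w\sum_{Y^*}\beta(C)+o(w\ell)$ of these pairs have a member that crosses two or more cells of $Y^*$. By \eqref{Eqn:Budget}, at least $w\ell|Y^*|/6-o(w\ell)$ pairs remain. By $(**)$ and the previous paragraph, all but $o(w\ell)$ of the remaining pairs have a member that crosses $\gamma$.

As $\gamma$ is a geodesic of $\oX$, its lift has overlaps of length at most $|C|/2+O(1)$. By Lemma~\ref{Lem:Embed}, the part of $C$ within $\kappa$ of $\gamma$ lies in one subpath of this length. So only $o(w\ell)$ pairs have both members crossing $\gamma$.

Take a remaining pair with exactly one member crossing $\gamma$. A gallery from this member to another sheet crossing $\gamma$ would have all of its cells in $Y^*$. Its first step would be to the partner, and it could go no further. So the wall has exactly one edge on $\gamma$, and different such pairs give different walls. A sheet that crosses $\gamma$ and no cell of $Y^*$ also gives such a wall. Hence the number of walls with exactly one edge on $\gamma$ is at least
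\[ w\ell\cdot\max\big\{|Y^*|/6,\ K-|Y^*|\big\}-o(w\ell)\ \geq\ wK\ell/8 . \]

\emph{Step 3: one of them does not return to $\gamma^+$.} The cells of $Y$ contain at most $w\ell|Y|\leq2wK\ell/\eps$ pairs. So at most $wK\ell/50$ walls have more than $100/\eps$ pairs in these cells. At most $wK\ell/20$ walls have an edge on $\gamma$ within $K\ell/50$ of an endpoint. Choose a wall $W$ from Step 2 that is of neither kind, and let $e$ be its edge on $\gamma$. By Lemma~\ref{Lem:Closed} and Step 1, every point of a chamber of $W$ that is within $O_K(\nu)$ of $U$ is within $O(\ell/\eps)=O(\ell)$ of $e$.

Suppose that $W$ has another edge on $\gamma^+$. By Proposition~\ref{Prop:Quasiconvex}, an endpoint of $\gamma$ is within $\rho=O(\ell)$ of a point $y$ in a chamber of $W$. Apply Lemma~\ref{Lem:Closed} to a route from $e$ to $y$. It has $O(1)$ arcs, and all but $O(\ell)$ edges of the $z_i$ lie within $O(\ell)$ of $e$. So $\dist(e,y)=O(\ell)$, and therefore $K\ell/50=O(\ell)$. This is false when $K$ is large.
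\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{Thm:General}
In the model of Convention~\ref{Conv:Model}, with overwhelming probability, $\oG$ is hyperbolic and is the fundamental group of a compact non-positively curved cube complex.
\end{thm}

\begin{proof}
Assume the conclusions of Lemma~\ref{Lem:Count}, and let $\ell$ be large. The group $\oG$ acts freely and cocompactly on $\oX$, so it is hyperbolic by Proposition~\ref{Prop:Hyperbolic}. By Proposition~\ref{Prop:Quasiconvex}, the walls give an invariant family of bipartitions with quasiconvex sets of cut edges. Each edge is cut by finitely many of them. By Proposition~\ref{Prop:Separate}, vertices at distance at least $nK\ell$ are separated by at least $n$ distinct bipartitions. So Theorem~\ref{Thm:Sageev} gives a proper and cocompact action on a CAT(0) cube complex. The action is free by Proposition~\ref{Prop:TorsionFree}.
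\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Choose $d>0$ with $c/b<d<\frac16$. By Theorem~\ref{Thm:Growth}, each class is chosen with probability $O(\ell e^{-b\ell})$. For large $\ell$ this is at most $e^{-(1-d)b\ell}/k$. Now apply Theorem~\ref{Thm:General}.
\end{proof}

\section{Generalization to other metric spaces}\label{Sec:Other}

Theorem~\ref{Thm:General} does not require a uniform distribution, so it applies directly to relators sampled in $\Upsilon$.

\begin{proof}[Proof of Theorem~\ref{Thm:Other}]
By \eqref{Eqn:QI}, every relator has translation length at most $\ell'=\lceil\lambda_1\ell\rceil$ in $\tX$, and $b\leq\lambda_2b_\Upsilon$. Hence $b\ell'\leq\lambda b_\Upsilon\ell+O(1)$. By hypothesis we can choose $0<d<\frac16$ with $b_\Upsilon-c>(1-d)\lambda b_\Upsilon$. By Theorem~\ref{Thm:Growth}, each class has probability $O(\ell e^{-b_\Upsilon\ell})$. For large $\ell$ this is at most $e^{-(1-d)b\ell'}/k$. Apply Theorem~\ref{Thm:General} with $\ell'$ in place of $\ell$.
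\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Arithmetic}]
The growth exponent of $\pi_1M$ on $\mathbb H^n$ is $n-1$. For every $\lambda>1$, Brody and Reyes \cite{BR} construct a proper cocompact action of $\pi_1M$ on a CAT(0) cube complex with a $\lambda$--quasiisometry to $\mathbb H^n$. Choose $\lambda$ so that $c<(1-\frac56\lambda)(n-1)$, and apply Theorem~\ref{Thm:Other}.
\end{proof}

\section{Problems}\label{Sec:Problems}

We close with two questions that our argument leaves open.

\begin{prob}\label{Prob:Quarter}
Does Theorem~\ref{Thm:main} hold for all $c<b/4$? Or does the largest density at which quotients are cubulated drop below $\frac14$ when hyperplanes grow almost as fast as $G$?
\end{prob}

The estimate \eqref{Eqn:Arc} would give progress up to density $\frac14$ if the overlaps of chambers with relators had length $o(\ell)$. We do not expect such chambers to exist in general. Arithmetic hyperbolic manifolds of large dimension seem to be the natural test case.

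\begin{prob}
Does the conclusion of Theorem~\ref{Thm:Other} hold for all $c<b_\Upsilon/6$, whatever the value of $\lambda$?
\end{prob}

Our pairing of sheets is antipodal for the cubical metric, because Theorem~\ref{Thm:Sheets}(3) distributes the sheets evenly in that metric. A positive answer along these lines would need sheets that are evenly distributed along the relators in the metric of $\Upsilon$.

\end{document}
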